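\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Hierarchical avalanches have size exponent $3/2$ if and only if $N\ge2\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Power counting and simulations suggest that the Buice--Cowan spike model, on a $p$-adic
network of dimension $N$ with coupling $\Vert i-j\Vert^{-N-\sigma}$, has avalanche exponent
$\tau_S=3/2$ exactly when $\sigma\le N/2$. We prove this, with no small parameter, for a
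class of saturating firing rates that contains the simulated one. For $\sigma<N/2$ the tail
is asymptotic to a pure power law. For $\sigma>N/2$ we obtain
$2-\sigma/N\le\tau_S\le1+\min\{(N+\sigma)/(N+4\sigma),\,N/(N+\sigma)\}$. Thus $\tau_S$ leaves
$3/2$ at a linear rate, and as $\sigma\to\infty$ it tends to $1$, not to the Euclidean
directed-percolation value. The results extend to the contact process. The $3/2$ law and
the lower bound also hold on $\mathbb Z^N$.
\end{abstract}

\maketitle

The size exponent $\tau_S=3/2$ measured in cortical avalanches~\cite{BeggsPlenz} is that of
a critical branching process. A network is not a branching process, because the response of
a neuron saturates. The spike model of Buice and Cowan includes this effect and is expected
to belong to the directed-percolation (DP) class~\cite{BuiceCowan}. Z\'u\~niga-Galindo
recently placed the model on a hierarchical space of dimension $N$, with a coupling that
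decays as the power $-N-\sigma$ of the distance~\cite{ZG1,ZG2}. He predicted by power
counting that $\tau_S=3/2$ precisely for $\sigma\le N/2$, and supported this by simulations on
one tree. For larger $\sigma$ no analytic estimate was available, and he read the data as an
approach to the Euclidean DP exponent. The same threshold, with expansions around it up to
two loops, appears in the field theory of DP with L\'evy
flights~\cite{Janssen,JanssenStenull}. Proofs of mean-field behavior for such models rest on
the lace expansion, which needs a high dimension or a sufficiently spread-out
coupling~\cite{Sakai1,ChenSakai}. For undirected percolation, where the threshold is
$\sigma=N/3$, Hutchcroft removed this requirement and found the volume tail on both sides of
the threshold~\cite{Hut1,Hut2,Hut3}. We know of no such result for a directed model.

Here we prove that the threshold is $\sigma=N/2$ and bound $\tau_S$ from both sides beyond it.
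The bounds exclude convergence to the Euclidean exponent. We take from Hutchcroft the way of
cutting off the coupling and the idea of comparing the resulting flow with its mean-field
version. We take from Aizenman and Barsky the use of differential inequalities in a conjugate
field~\cite{AB}. The main new steps are a variance bound that uses the direction of time, and
so reaches $N/2$ instead of $N/3$, and a convexity argument that turns it into a bound on
the tail.

\paragraph*{Neuron spaces.}
The hierarchical neuron space is the group $\HH=(\Qp/\Zp)^N$ with the $p$-adic norm. Its
ball of radius $p^l$ is a subgroup with $p^{Nl}$ elements, which we call a module. Up to a
rescaling of distances, it is the network of depth $l$ of Ref.~\cite{ZG1}. We also allow the
lattice $\mathbb Z^N$, and write $X$ for either space. The coupling is $w_{ij}=w(i-j)$, where
$w(0)=0$ and
\begin{equation}
w(i)=w(-i)\asymp\Vert i\Vert^{-N-\sigma},\qquad i\ne0,\quad\sigma>0 .
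\label{eq:kernel}
\end{equation}
We put $w_0=\sum_iw(i)$ and $a=N/\sigma$. The symbol $\asymp$ means that the ratio of the two
sides lies between positive constants. These constants, and the constants $c,C$ below, may
depend on the model and change from line to line.

\paragraph*{Model.}
Neuron $i$ carries $n_i$ effective spikes, and $|n|=\sum_in_i$ is finite. Each spike decays at
rate $1$. A new spike appears at $i$ at rate $f_i(n)=f(s_i)$, where $s_i=\sum_jw_{ij}n_j$ and
\begin{equation}
f(s)=\lambda\int_0^\infty(1-e^{-ms})\,\nu(dm).
\label{eq:f}
\end{equation}
Here $\lambda$ is the gain, and $\nu$ is a probability measure with mean $1$ and finite second
moment $\kappa$. Thus $f$ is increasing and concave, $f\le\lambda$, and
$1-\kappa s\le f'(s)/\lambda\le1$. The choice $\nu=\delta_1$ gives the rate
$f_{\max}(1-e^{-s/s_0})$ simulated in Ref.~\cite{ZG1}, with any $s_0$ absorbed in $w$. An
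exponential $\nu$ gives $\lambda s/(1+s)$. We put $b=\lambda w_0$. We also treat \emph{binary
neurons}, with $n_i\in\{0,1\}$ and $f_i(n)=\lambda(1-n_i)s_i$; this is the contact process.

An avalanche starts from the state $e_0$ with one spike at the origin. A subscript, as in
$\EE_n$, indicates another initial state. The size $S$ is the total number of spikes, and
\[
\chi=\EE S,\qquad P(t)=\PP(n_t\ne0),\qquad\cN(t)=\EE|n_t| .
\]
The critical gain $\lambda_c=\sup\{\lambda:\PP(S=\infty)=0\}$ is positive and finite (see
Methods). At $\lambda_c$ we define
\begin{equation}
\tau_S=1+\sup\{q\ge0:\PP(S\ge k)=O(k^{-q})\}.
\label{eq:tau}
\end{equation}
This number always exists, and it is the usual exponent whenever the tail is a power law.

\paragraph*{The threshold and the exponent bounds.}
Unless $\lambda$ appears explicitly, the following statements refer to $\lambda=\lambda_c$.

\begin{theorem}\label{th:1}
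Consider the spike model or binary neurons, on $\HH$ or on $\mathbb Z^N$.

(i) If $\sigma<N/2$, there is $A\in(0,\infty)$ such that
\begin{equation}
\lim_{k\to\infty}k^{1/2}\,\PP(S\ge k)=A .
\end{equation}
Moreover $P(t)\asymp1/t$ and $\cN(t)\asymp1$ for $t\ge1$,
$\chi\asymp(\lambda_c-\lambda)^{-1}$ as $\lambda\uparrow\lambda_c$, and
$\PP(S=\infty)\asymp\lambda-\lambda_c$ as $\lambda\downarrow\lambda_c$.

(ii) If $\sigma=N/2$, then for $k\ge2$
\begin{equation}
c(\ln k)^{-3}\le k^{1/2}\,\PP(S\ge k)\le C(\ln k)^3 .
\end{equation}

(iii) If $N/2<\sigma<N$, then $\PP(S\ge k)\le Ck^{-1+\sigma/N}$.
\end{theorem}

\begin{theorem}\label{th:2}
On $\HH$, for $\sigma>N/2$, the spike model has
\begin{equation}
\tau_S\le1+\min\Big\{\frac{N+\sigma}{N+4\sigma},\frac{N}{N+\sigma}\Big\}<\frac32 .
\label{eq:upper}
\end{equation}
For binary neurons, $\tau_S\le1+N/(N+2\sigma)$.
\end{theorem}

On $\HH$, therefore, $\tau_S=3/2$ if and only if $N\ge2\sigma$. We give the proofs for the
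spike model and then list the changes for binary neurons.

\paragraph*{Generating function.}
Let $W_t=\int_0^t|n_s|\,ds$ and $W=W_\infty$. For $h>0$ define
\[
\begin{gathered}
\Psi(n)=\EE_ne^{-hW},\qquad\phi(h)=1-\Psi(e_0),\\
d_i(n)=\Psi(n)-\Psi(n+e_i).
\end{gathered}
\]
We have $\EE_nW=\EE_nS$, and it suffices to prove the tail estimates for $W$ (see Methods).
The function $\phi$ is increasing and concave, with $\phi(0^+)=\PP(S=\infty)$. The lifetime of
the first spike gives $\phi\ge h/(1+h)$. Furthermore
\begin{equation}
\frac{\phi(h)}{h}=\int_0^\infty e^{-hk}\,\PP(W>k)\,dk
\label{eq:laplace}
\end{equation}
is convex in $h$ and tends to $\chi$ as $h\to0$. Since $\PP(W\ge k)\le2\phi(1/k)$, for
$0<q<1$ the tail is $O(k^{-q})$ if and only if $\phi=O(h^q)$.

Write $\langle Z\rangle=\EE\int_0^\infty e^{-hW_t}Z(n_t)\,dt$. Direct integration and the
Markov property give
\begin{equation}
\langle|n|\rangle=\phi/h,\qquad\langle|n|\Psi\rangle=\partial_h\phi .
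\label{eq:brackets}
\end{equation}
Three more facts are derived in Methods:
\begin{gather}
0\le d_i(n)\le\phi\,\Psi(n),\label{eq:sub}\\
\EE_n|n_t|\le|n|\,\cN(t),\qquad\int_T^\infty\!\cN\,dt\le\chi e^{-T/\chi},\label{eq:decay}\\
\partial\phi=\Big\langle\sum_i(\partial f_i)\,d_i\Big\rangle .\label{eq:russo}
\end{gather}
Here $\partial$ is the derivative with respect to $\lambda$ or to the cutoff introduced below.
These facts hold for every symmetric summable kernel, also on finite groups.

\paragraph*{The response field is self-averaging.}
In a branching process the upper bound in Eq.~\eqref{eq:sub} is an equality. We show that it
is nearly an equality on average over any set of many more than $1/h$ neurons.

\begin{lemma}\label{lem:var}
Replace $w$ by a smaller symmetric kernel of finite support. For every finite $B\subset X$,
every $n$ and all $\lambda,h>0$,
\begin{equation}
\frac1{|B|}\sum_{i\in B}d_i(n)\ge\phi\,\Psi(n)-\phi\,\sqrt{\frac{\kappa w_0}{|B|h}} .
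\label{eq:selfav}
\end{equation}
\end{lemma}

\begin{proof}
We may work on a finite group, a module or a torus (see Methods). Define a Markov process
$u_t$ with components $u_j\in[0,1]$. Between jumps, $\dot u_j=-u_j+h(1-u_j)$. At rate
$\lambda u_i\,\nu(dm)$ it makes the jump $(i,m)$, which multiplies every $1-u_j$ by
$e^{-mw_{ij}}$. Let $\hat L$ be its generator and $L$ that of the spike model. For
$D(n,u)=\prod_j(1-u_j)^{n_j}$, both $\hat LD$ and $(L-h|n|)D$ equal
\[
\sum_jn_ju_jD(n-e_j,u)-\Big[h|n|+\sum_iu_if(s_i)\Big]D(n,u).
\]
This is $O(|n|)$, so for independent copies of the processes the mean of
$e^{-hW_s}D(n_s,u_{t-s})$ has zero derivative in $s$. We obtain the duality
\begin{equation}
\hE_uD(n,u_t)=\EE_n\big[e^{-hW_t}D(n_t,u)\big],
\label{eq:dual}
\end{equation}
which also holds for $h=0$. Take $u=0$ and let $t\to\infty$. All moments of $u_t$ converge, to
those of a law $\hE$ with $\hE D(n,u)=\Psi(n)$. By Eq.~\eqref{eq:dual} this law is stationary.
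It satisfies $\hE u_i=\phi$ and $\hE[u_iD]=d_i(n)$. Since $0\le D\le1$, it is enough to show
that $U=\sum_{j\in B}u_j$ obeys
\begin{equation}
\Var U\le\kappa w_0\,|B|\,\phi^2/h .
\label{eq:var}
\end{equation}

Consider the increasing function
\[
F_t(u)=\hE_uU_t=\sum_{j\in B}\EE_{e_j}\big[1-e^{-hW_t}D(n_t,u)\big],
\]
and let $\Delta_{i,m}$ be its increment in the jump $(i,m)$. The oscillation of $F_t$ is at
most $|B|e^{-ht}$, because $W_t\ge t$ when $n_t\ne0$. So $\Var F_t\to0$. From
$\partial_tF_t=\hat LF_t$ and $\hE[\hat L(F_t^2)]=0$ we get
\begin{equation}
\Var U=\int_0^\infty\!dt\;\hE\sum_i\lambda u_i\int\Delta_{i,m}^2\,\nu(dm).
\label{eq:carre}
\end{equation}

We first bound the size of a jump. The jump $(i,m)$ lowers $D$ by
$D(1-e^{-ms_i})\le ms_i$. Extending the sum over $j$ to the whole group and using translation
invariance,
\[
0\le\Delta_{i,m}\le mw_0\,\cN_h(t),\qquad\cN_h(t)=\EE\big[e^{-hW_t}|n_t|\big].
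\]
Also, $\Delta_{i,m}/m$ is nonincreasing in $m$. Chebyshev's association inequality for the
probability measure $m\,\nu(dm)$ gives
$\int m\Delta_{i,m}\,d\nu\le\kappa\int\Delta_{i,m}\,d\nu$. Hence
\begin{equation}
\int\Delta_{i,m}^2\,d\nu\le\kappa w_0\,\cN_h(t)\int\Delta_{i,m}\,d\nu .
\label{eq:jumpsize}
\end{equation}

Next we bound the sum of the jumps. Since $\hE[\hat LF_t]=0$, the jumps are balanced by the
drift, and
\[
\hE\sum_i\lambda u_i\int\Delta_{i,m}\,d\nu\le\hE\sum_ju_j\,\partial_{u_j}F_t .
\]
Let each spike at $j$ succeed independently with probability $u_j$. Then
$-\sum_ju_j\partial_{u_j}D$ is the probability of exactly one success, and $1-D$ is the
probability of at least one. Hence $\sum_ju_j\partial_{u_j}F_t\le F_t$, and the last display
is at most $\hE F_t=|B|\phi$. Inserting this and Eq.~\eqref{eq:jumpsize} in
Eq.~\eqref{eq:carre}, with $\int\cN_h\,dt=\phi/h$, gives Eq.~\eqref{eq:var}.
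\end{proof}

The last step is a dynamical form of the variance bound for self-bounding
functions~\cite{BLM}.

\paragraph*{The connectivity generates a Burgers flow.}
As in Ref.~\cite{Hut3}, replace $w$ by $(w-\eta)_+$, with $0\le\eta<\max w$. On $\HH$ this
removes the upper levels of the hierarchy. We label the truncated network by the branching
rate that has been removed,
\[
r=\lambda\sum_i\min\{w(i),\eta\}\in[0,b),
\]
and write $\phi(r,h)$ and $\chi(r)$, so that $\phi(0,h)=\phi(h)$. The set
$B=\{i:w(i)>\eta\}$ has $V\asymp\eta^{-N/(N+\sigma)}$ elements, and
$r\asymp\eta^{\sigma/(N+\sigma)}$. Hence
\begin{equation}
V\asymp r^{-a},\qquad dr/d\eta=\lambda V .
\label{eq:V}
\end{equation}
Derivatives in $r$ are taken outside the countable set where $\eta$ is a value of $w$. In this
section all constants are uniform for $\lambda\in[\lambda_c/2,\lambda_c]$.

\begin{lemma}\label{lem:burgers}
The quantity $\mathcal E=\partial_r\phi+\phi\,\partial_h\phi$ is nonnegative. If
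$1/V\le h\le1+b$, then
\begin{equation}
\mathcal E\le\frac{C\phi^2}{h\sqrt{Vh}} .
\label{eq:burgers}
\end{equation}
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:russo} and \eqref{eq:V},
\[
-\partial_r\phi=\Big\langle\sum_j\frac{n_j}V\sum_{i\in j+B}\frac{f'(s_i)}{\lambda}\,d_i
\Big\rangle .
\]
Equations~\eqref{eq:brackets} and \eqref{eq:sub} bound this above by $\phi\,\partial_h\phi$.
For a lower bound use $f'(s_i)d_i/\lambda\ge d_i-\kappa s_i\phi$, $\sum_is_i\le w_0|n|$ and
Lemma~\ref{lem:var}. They give
\[
\mathcal E\le\frac{\phi^2}{h}\sqrt{\frac{\kappa w_0}{Vh}}
+\frac{\kappa w_0\phi}{V}\,\langle|n|^2\rangle .
\]
Dynkin's formula for $e^{-hW_t}|n_t|$, and then $\phi\ge h/(1+h)$, give
$h\langle|n|^2\rangle\le1+(b-1)\phi/h\le(b+h)\phi/h$. The second term is thus at most
$C\phi^2/(Vh^2)$, and $Vh\ge1$.
\end{proof}

If $\mathcal E$ vanished, the method of characteristics would give
$\phi(h)=\phi(r,h+r\phi(h))$: the removed coupling would act as a mean field. The next lemma
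controls the error in this relation.

\begin{lemma}\label{lem:char}
(a) If $h,\theta>0$ and $\phi(r,h+r\theta)\le\theta$, then $\phi(h)\le\theta$.

(b) Let $\sigma<N$ and $0<\theta\le1$, and suppose that $\omega=(r^{a-1}/\theta)^{1/2}$ is less
than a small constant. If $0<h\le1$ and $\phi(h)\le\theta$, then
\begin{equation}
\phi(r,h+r\theta)\le(1+C\omega)\,\theta .
\label{eq:char}
\end{equation}
At $\lambda_c$, Eq.~\eqref{eq:char} also holds with $h=0$, with no condition on $\phi$.
\end{lemma}

\begin{proof}
The function $v(r)=\phi(r,h+r\theta)$ is Lipschitz, $v(0)=\phi(h)$, and
\[
v'=\mathcal E-(v-\theta)\,\partial_h\phi,\qquad0\le\partial_h\phi\le1/h .
\]
Since $\mathcal E\ge0$, the product $(v-\theta)\exp\int_0^r\partial_h\phi$ is nondecreasing. This
proves (a).

In (b) we have $a>1$. For $0<r'\le r$ we have $V(r')\,r'\theta\ge c\,\omega^{-2}\ge1$, so
Eq.~\eqref{eq:burgers} applies along the whole line. Wherever $v>\theta$ it gives
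\[
v'(r')\le\mathcal E\le Cv^2\,\theta^{-3/2}\,(r')^{(a-3)/2}.
\]
If $v(r)>\theta$, integrate $v'/v^2$ from the last point at which $v=\theta$. The result is
$1/\theta-1/v(r)\le C\omega/\theta$, which implies Eq.~\eqref{eq:char}. For $\lambda<\lambda_c$
we have $\phi(0^+)=0$, so $\phi(h)\le\theta$ for all small $h$. Let $h\to0$, and then let
$\lambda\uparrow\lambda_c$ at fixed $\eta$.
\end{proof}

\paragraph*{Ginzburg criterion without perturbation theory.}
Let $\lambda=\lambda_c$ and $\sigma<N$, and define
\begin{equation}
G(h)=\frac{\phi(h)}{h^{1-\sigma/N}},\qquad x=G(h)^{-a/(a+4)} .
\label{eq:G}
\end{equation}
The number $x$ plays the role of a Ginzburg number. When it is small, $\phi$ decreases with $h$
almost as fast as $\sqrt h$, or faster.

\begin{lemma}\label{lem:ginzburg}
If $h\le1$ and $x$ is less than a small constant, then for $1/2\le\rho\le1$
\begin{equation}
\phi(\rho^2h)\le(1+Cx)\,\rho\,\phi(h).
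\label{eq:step}
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\phi(h)$ and $r=h/(x\theta)$. Then $r^{a-1}/\theta=G^{-a}x^{1-a}=x^5$. In
particular $r<b$. By Eq.~\eqref{eq:laplace},
\[
g(z)=\phi(r,zr\theta)/(z\theta)
\]
is convex. We apply Lemma~\ref{lem:char}(b) to the pair $(h,\theta)$, for which
$\omega=x^{5/2}$, and to the pair $(0,x\theta)$, for which $\omega=x^2$. This gives
\[
g(1+x)\le1-x+Cx^2,\qquad g(x)\le1+Cx^2 .
\]
By convexity $g(\rho+x)\le1-\xi$, where $\xi=\rho x-Cx^2>0$. Set
\[
\begin{aligned}
\theta'&=(\rho+x)(1-\xi)\,\theta,\\
h'&=(\rho+x)\,\xi r\theta=(\rho+x)(\rho-Cx)\,h .
\end{aligned}
\]
The bound on $g(\rho+x)$ says that $\phi(r,h'+r\theta')\le\theta'$. By
Lemma~\ref{lem:char}(a), $\phi(h')\le(\rho+x)\theta$. Finally $h'\ge(1-2Cx)\rho^2h$, so
concavity gives $\phi(\rho^2h)\le\phi(h')/(1-2Cx)$.
\end{proof}

\paragraph*{Changing the gain.}
We need three comparisons, each adapted from percolation theory. A subscript $\lambda$ denotes
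the gain.

The first is the mean-field bound of Refs.~\cite{AN,AB}. Equations
\eqref{eq:brackets}, \eqref{eq:sub} and \eqref{eq:russo} give
$\partial_\lambda(h/\phi)\ge-w_0$ and $\partial_r(h/\phi)\le1$. Integrate the first inequality up
to a gain just above $\lambda_c$, where $\phi(0^+)>0$, and let $h\to0$. Then integrate the second
at $\lambda_c$. The results are
\begin{equation}
\frac1{\chi_\lambda}\le w_0(\lambda_c-\lambda)\quad(\lambda\le\lambda_c),\qquad
\chi_{\lambda_c}(r)\ge\frac1r .
\label{eq:chilower}
\end{equation}

The second is a version of Vanneuville's stochastic comparison~\cite{Vanneuville}:
\begin{equation}
\phi_\lambda(h)\le\epsilon<1\ \Longrightarrow\
\chi_{(1-\epsilon)^2\lambda}\le\frac{\epsilon}{h(1-\epsilon)^2}.
\label{eq:tilt}
\end{equation}
To prove it, weight the avalanche by $e^{-hW}/(1-\phi)$. The mean of $W$ becomes
$\partial_h\phi/(1-\phi)\le\epsilon/[h(1-\epsilon)]$. The weighted process is Markov, with the
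rate of each transition $n\to n'$ multiplied by $\Psi(n')/\Psi(n)$. By Eq.~\eqref{eq:sub}, its
firing rates are at least $(1-\epsilon)f_i$ and its decay rates at most $n_i/(1-\epsilon)$. It
therefore dominates the model with gain $(1-\epsilon)^2\lambda$ run at speed $1/(1-\epsilon)$,
in which $W$ has mean $(1-\epsilon)\chi_{(1-\epsilon)^2\lambda}$. This proves
Eq.~\eqref{eq:tilt}.

Taking $\epsilon=\phi(h)$ at $\lambda_c$ and using Eq.~\eqref{eq:chilower}, we find
\begin{equation}
\phi_{\lambda_c}(h)\ge c\sqrt h\qquad(h\le1).
\label{eq:mflower}
\end{equation}
In the other direction, suppose that
\begin{equation}
\phi_{\lambda_c}(h)\le Ch^q,\qquad0<q\le\tfrac12,
\label{eq:hyp}
\end{equation}
and put $y=q/(1-q)\le1$. Taking $\epsilon=Ch^q$ in Eq.~\eqref{eq:tilt} gives
\begin{equation}
\chi_\lambda\le C(\lambda_c-\lambda)^{-1/y}\qquad(\lambda_c/2\le\lambda<\lambda_c).
\label{eq:chiupper}
\end{equation}

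The third is the entropy method of Refs.~\cite{DewanMuirhead,Hut4}. Let $Y\in[0,1]$ depend on
the spike model, or on the process $u$, up to a finite time. Let $J$ be the number of firings,
or of jumps of $u$, in that time. For $\lambda'\le\lambda$,
\begin{equation}
\EE_\lambda Y\le2\,\EE_{\lambda'}Y+(\lambda/\lambda'-1)^2\,\EE_{\lambda'}J .
\label{eq:entropy}
\end{equation}
Indeed, only the rates of these jumps depend on the gain, and they are proportional to it. The
relative entropy of $\PP_{\lambda'}$ with respect to $\PP_\lambda$ is therefore
$H=[\lambda/\lambda'-1-\ln(\lambda/\lambda')]\,\EE_{\lambda'}J$, and the bracket is at most
$(\lambda/\lambda'-1)^2/2$. Since $\int(\sqrt{d\PP_\lambda}-\sqrt{d\PP_{\lambda'}})^2\le H$, the
triangle inequality gives $(\EE_\lambda Y)^{1/2}\le(\EE_{\lambda'}Y)^{1/2}+H^{1/2}$. Squaring
yields Eq.~\eqref{eq:entropy}.

\paragraph*{Avalanche sizes.}
We now prove the tail estimates of Theorem~\ref{th:1}.

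For $\sigma<N/2$, Eq.~\eqref{eq:mflower} gives $x\le Ch^\zeta$ with $\zeta>0$. Iterating
Eq.~\eqref{eq:step} and summing a geometric series, we get
\[
\frac{\phi(h')}{\sqrt{h'}}\le e^{Ch^\zeta}\,\frac{\phi(h)}{\sqrt h}
\]
for all small $h$ and all $h'\le h$. So the upper limit of $\phi(h)/\sqrt h$ as $h\to0$ is finite
and does not exceed the lower limit. The limit is positive by Eq.~\eqref{eq:mflower}; call it
$A\sqrt\pi$. By Karamata's Tauberian theorem~\cite[Sec.~XIII.5]{Feller}, a monotone function
whose Laplace transform is asymptotic to $A\sqrt{\pi/h}$ as $h\to0$ is asymptotic to
$Ak^{-1/2}$ as $k\to\infty$. We apply it to Eq.~\eqref{eq:laplace}.

For $\sigma=N/2$ we have $G=\phi/\sqrt h$ and $x=G^{-1/3}$. When $G(h)$ is large,
Eq.~\eqref{eq:step} gives
\[
G(h/4)^{1/3}\le G(h)^{1/3}+C .
\]
Otherwise the same inequality follows from $G(h/4)\le4G(h)$. Hence
$\phi\le C\sqrt h\,\ln^3(2/h)$ for $h\le1$, which is the upper bound in (ii). It implies
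\[
\begin{aligned}
c\sqrt h\le\phi(h)&\le h\,\EE\min\{W,k\}+\PP(W>k)\\
&\le Ch\sqrt k\,\ln^3k+\PP(W>k).
\end{aligned}
\]
The choice $\sqrt h=c/(2C\sqrt k\,\ln^3k)$ gives the lower bound.

For $N/2<\sigma<N$, Eq.~\eqref{eq:step} gives
\[
G(h/4)\le2^{1-2\sigma/N}(1+Cx)\,G(h)\le G(h)
\]
whenever $G(h)$ is large. Since always $G(h/4)\le4G(h)$, the function $G$ is bounded on $(0,1]$.
This is (iii).

\paragraph*{Durations and near-critical exponents.}
Under Eq.~\eqref{eq:hyp},
\begin{equation}
P(t)\le Kt^{-y}
\label{eq:duration}
\end{equation}
at $\lambda_c$, for some $K\ge1$. The argument is that of Kozma and
Nachmias~\cite{KN,HofstadHolmes}. If $W<k$, there is a first time in $[t,2t]$ at which
$|n|\le k/t$. The strong Markov property at that time gives
\[
P(3t)\le Ck^{-q}+(k/t)\,P(t)^2 .
\]
Suppose that Eq.~\eqref{eq:duration} holds at $t$, as it does for $t\le1$, and take
$k=t^{1+y}/(6K)$. Then $P(3t)\le[C(6K)^q+K/6]\,t^{-y}$. For large $K$ this is at most
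$K(3t)^{-y}$, which closes the induction.

Now let $\sigma<N/2$, so that $q=1/2$ and $y=1$. Equations~\eqref{eq:chilower} and
\eqref{eq:chiupper} give $\chi\asymp(\lambda_c-\lambda)^{-1}$. For $\lambda$ slightly above
$\lambda_c$, use Eq.~\eqref{eq:entropy} with $\lambda'=2\lambda_c-\lambda$ and
$Y=\mathbf 1\{n_t\ne0\}$, and let $t\to\infty$. This gives $\PP(S=\infty)\le C(\lambda-\lambda_c)$.
If $\PP(S=\infty)<\epsilon<1$, Eq.~\eqref{eq:tilt} and $\chi_{\lambda_c}=\infty$ force
$(1-\epsilon)^2\lambda<\lambda_c$. Hence $\PP(S=\infty)\ge1-\sqrt{\lambda_c/\lambda}$.

For the remaining bounds, keep the gain $\lambda_c$ and allow a decay rate $\alpha$. Up to a
change of time, this is the model with gain $\lambda_c/\alpha$. Give each new spike at $i$ a
parent, choosing a spike at $j$ with probability $w_{ij}/s_i$. Mark every spike at rate
$\epsilon$, and let a marked spike pass the mark to its later offspring. The unmarked spikes
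$n'$ disappear at rate $\alpha+\epsilon$. By concavity they appear at rate
$f(s_i)s_i'/s_i\le f(s_i')$, where $s_i'=\sum_jw_{ij}n_j'$. They are therefore dominated by the
model with decay rate $\alpha+\epsilon$. A spike present at time $t$ is unmarked with probability
$e^{-\epsilon t}$, so
\[
P^{\alpha+\epsilon}(t)\ge e^{-\epsilon t}P^{\alpha}(t),\qquad
\cN^{\alpha+\epsilon}(t)\ge e^{-\epsilon t}\cN^{\alpha}(t),
\]
where the superscript is the decay rate. Take $\epsilon=1/t\le1/2$. With $\alpha=1-\epsilon$ we
get $P(t)\ge c/t$. With $\alpha=1$ we get
$\int_0^t\cN\le e\,\chi_{\lambda_c/(1+\epsilon)}\le Ct$. By Eq.~\eqref{eq:decay}, $\cN$ is
submultiplicative, so $2\cN(t)^{1/2}\le\cN(s)+\cN(t-s)$. Averaging over $s\in[0,t]$ gives
$\cN(t)\le C$. Submultiplicativity and $\chi_{\lambda_c}=\infty$ also give $\cN(t)\ge1$. This
completes the proof of Theorem~\ref{th:1} for the spike model.

\paragraph*{Saturation of modules lowers the exponent.}
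We turn to Theorem~\ref{th:2}, which is a hyperscaling inequality in the spirit of
Refs.~\cite{Sakai2,Hut1}. Let $X=\HH$ and assume Eq.~\eqref{eq:hyp} with $q<1/2$, so that $y<1$.
Since $q=y/(1+y)$, it suffices to prove
\begin{equation}
y\le a,\qquad3y\le1+a .
\label{eq:goal}
\end{equation}

Consider the truncated network at $\lambda_c$ and write $\chi=\chi(r)$. By ultrametricity its
avalanche never leaves the smallest module that contains $B$. By Eqs.~\eqref{eq:kernel} and
\eqref{eq:chilower}, the number $M$ of neurons in this module satisfies
\begin{equation}
M\le Cr^{-a}\le C\chi^a .
\label{eq:M}
\end{equation}
The total firing rate is at most $\lambda_cM$ and the total decay rate is $|n|$, so
$\chi<\infty$. We estimate the second moment
\begin{equation}
\EE W^2=2\,\EE\int_0^\infty|n_t|\,\EE_{n_t}W\,dt
\label{eq:second}
\end{equation}
of the truncated avalanche from both sides.

At $h=\chi/\EE W^2$ we have
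$Ch^q\ge\phi(r,h)\ge h\chi-h^2\EE W^2/2=h\chi/2$. Hence
\begin{equation}
\EE W^2\ge c\,\chi^{2+y}.
\label{eq:secondlower}
\end{equation}
On the module, $L|n|^2\le3\lambda_cM|n|-|n|^2$. Dynkin's formula then gives
\begin{equation}
\EE\int_0^\infty|n_t|^2\,dt\le CM\chi .
\label{eq:Q}
\end{equation}
With $\EE_nW\le|n|\chi$, this yields $\EE W^2\le CM\chi^2\le C\chi^{2+a}$. Since $\chi\to\infty$
as $r\to0$, comparison with Eq.~\eqref{eq:secondlower} proves $y\le a$.

For the second inequality write $\EE_nW=|n|+\int_0^\infty R(t)\,dt$, where $R(t)$ is the mean
total firing rate. Let $u^{i,m}_j=1-e^{-mw_{ij}}$, with the truncated kernel. By
Eq.~\eqref{eq:dual} with $h=0$,
\[
R(t)=\lambda_c\sum_i\int\nu(dm)\,\hE_{u^{i,m}}\big[1-D(n,u_t)\big].
\]
At a gain $\lambda$, the same duality and $1-D\le\sum_jn_ju_j$ give
$\hE_{u^{i,m}}\sum_ju_j(t)\le mw_0\,\cN_\lambda(t)$. So the process $u$ makes at most
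$\lambda mw_0\chi_\lambda$ jumps on average. Here $\cN_\lambda$ and $\chi_\lambda$ refer to the
full network, which dominates the truncated one. Apply Eq.~\eqref{eq:entropy} to the process
$u$, with $Y=1-D(n,u_t)$. For $\lambda_c/2\le\lambda<\lambda_c$ we obtain
\begin{equation}
R(t)\le C|n|\,\cN_\lambda(t)+CM(\lambda_c-\lambda)^2\chi_\lambda .
\label{eq:R}
\end{equation}

By Eq.~\eqref{eq:chiupper}, the gains $\lambda_l=\lambda_c-C2^{-ly}$ satisfy
$\lambda_l\ge\lambda_c/2$ and $\chi_{\lambda_l}\le2^l$ for all $l$ from some $l_0$ on. Put
$T_l=l\,2^l$, and let $l_1$ be the first $l\ge l_0$ with $2^l\ge\chi$. For $l_0\le l<l_1$,
Eqs.~\eqref{eq:R} and \eqref{eq:decay} at the gain $\lambda_l$ give
\[
\int_{T_l}^{T_{l+1}}\!R\,dt\le C|n|\,(2/e)^l+CM\,l\,2^{l(2-2y)} .
\]
Times before $T_{l_0}$ contribute at most $CM$. Times after $T_{l_1}$ contribute at most $C|n|$,
by Eq.~\eqref{eq:decay} for the truncated network. Summing,
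\[
\EE_nW\le C|n|+CM\chi^{2-2y}\ln(2\chi).
\]
Equations~\eqref{eq:M}, \eqref{eq:second} and \eqref{eq:Q} now give
$\EE W^2\le C\chi^{3-2y+a}\ln(2\chi)$. Comparison with Eq.~\eqref{eq:secondlower} as $r\to0$
proves $3y\le1+a$, and hence Eq.~\eqref{eq:upper}.

\paragraph*{Binary neurons.}
Read $n+e_i$ as $n$ when $n_i=1$. Three points change, and the rest of the proof is the same.

First, in Lemma~\ref{lem:var}, $u$ is the contact process with spontaneous activation at rate
$h$, and Eq.~\eqref{eq:dual} is its usual self-duality~\cite{Liggett}. A flip of one $u_j$ changes
$F_t$ by at most $\cN_h(t)$. The decrements due to the possible decays add up to at most $F_t$,
again because exactly one success implies at least one. In the stationary state the increments,
weighted by their rates, have the same mean as the decrements. Thus Eq.~\eqref{eq:var} holds
with $2$ in place of $\kappa w_0$.

Second, the factor $1-n_i$ can be dropped from Eq.~\eqref{eq:russo}, since $d_i=0$ when $n_i=1$.
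In Lemma~\ref{lem:burgers} we may therefore set $f'=\lambda$, and the term with
$\langle|n|^2\rangle$ is absent.

Third, self-duality gives $\EE_n|n_t|\le MP(t)$ on a module, with $P$ the survival probability
of the truncated network. Use Eq.~\eqref{eq:duration} up to time $\chi\ln(2\chi)$, and $P\le\cN$
with Eq.~\eqref{eq:decay} afterwards. Then $\EE_nW\le CM[\chi\ln(2\chi)]^{1-y}$ for every $n$.
Equations~\eqref{eq:M}--\eqref{eq:secondlower} give $2y\le a$, that is,
$q\le N/(N+2\sigma)$.

\begin{table}[t]
\caption{Proved bounds on $\tau_S$ for the spike model on $\HH$ with $N=1$. The last two columns
quote the numerical estimates of Ref.~\cite{ZG1}, which reports a bias of about $+0.03$ in the
fit.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\sigma$ & lower & upper & $\tau_S^{\rm fit}$ & $\tau_S^{\rm scal}$\\
\hline
$0.25$ & $3/2$ & $3/2$ & 1.52 & 1.49\\
$0.5$ & $3/2$ & $3/2$ & 1.46 & 1.48\\
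$0.75$ & $5/4$ & $23/16$ & 1.39 & 1.36\\
$1$ & $1$ & $7/5$ & 1.32 & 1.28\\
$1.5$ & $1$ & $19/14$ & 1.23 & 1.17\\
$9$ & $1$ & $11/10$ & -- & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Discussion.}
The upper critical dimension $N_c=2\sigma$ holds for every $p$, every $N$ and every saturation
scale. Table~\ref{tab:bounds} compares the bounds with the published numerical values. To first
order in $\varepsilon=2\sigma-N>0$, they read
\[
\frac{\varepsilon}{12\sigma}\le\frac32-\tau_S\le\frac{\varepsilon}{4\sigma},
\]
with $8$ in place of $12$ for binary neurons. For comparison, the nonrigorous one-loop exponents
of L\'evy DP~\cite{Janssen}, inserted in the scaling relation
$\tau_S=1+\beta/(\beta+\sigma\nu_\perp)$, give $\varepsilon/(7\sigma)$.

The hierarchical exponents do not interpolate between the mean-field and the Euclidean ones, as
proposed in Ref.~\cite{ZG1}. For $N=1$ and $\sigma\ge9$, $\tau_S$ is already below the
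short-range value $1.108$~\cite{Munoz}, and it tends to $1$ as $\sigma\to\infty$. The proofs also
show where the hierarchy matters. Theorem~\ref{th:1} uses the geometry only through
Eq.~\eqref{eq:V}, which counts the neurons that share the weakest couplings. The $3/2$ law is
thus due to the slow decay of the coupling, and it holds equally on $\mathbb Z^N$.
Theorem~\ref{th:2} uses the confinement of a truncated avalanche to a module, which has no
Euclidean counterpart.

Some questions are not settled here. For $\sigma>N/2$ we bound the tail index
\eqref{eq:tau}, but we neither compute it nor show that the tail is a pure power law. For
$\sigma\ge N$ we do not exclude $\tau_S=1$. At $\sigma=N/2$ we do not identify the power of the
logarithm. We do not treat the spatial exponents $\nu_\perp$ and $z$, or firing rates that are
not of the form \eqref{eq:f}.

\paragraph*{Methods.}
We collect the standard arguments used above. The total firing rate is at most $b|n|$, so the
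process is dominated by a linear birth-and-death process. It does not explode, it has finite
moments, and $\lambda_c\ge1/w_0$.

\emph{Comparison.} Two systems can be coupled to preserve the order $n\le n'$ if, whenever
$n\le n'$ and $n_i=n_i'$, the first has the smaller firing rate and the larger decay rate at
$i$~\cite{Liggett}. The process is thus increasing in $\lambda$, in $w$ and in the initial state.
Since $f(s+s')\le f(s)+f(s')$, the process started from $n+n'$ is dominated by the sum of
independent processes started from $n$ and $n'$. This gives Eq.~\eqref{eq:sub}, the bound
$\PP_n(n_t\ne0)\le|n|P(t)$, and the first part of Eq.~\eqref{eq:decay}. In particular
$\cN(t+s)\le\cN(t)\cN(s)$. So $I(T)=\int_T^\infty\cN$ satisfies $I\le\chi\cN(T)=-\chi I'$, which
gives the second part.

\emph{Existence of the transition.} By concavity, the spike model dominates the contact process
with infection rates $w_{ij}f(w_0)/w_0$, which are proportional to $\lambda$. On $\mathbb Z^N$
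this process survives for large $\lambda$~\cite{Harris}. For $\HH$ we use Theorem~1(b) of
Athreya and Swart~\cite{AthreyaSwart}. On a hierarchy with branching number $Q$ and infection
rates $\alpha_lQ^{-l}$ at level $l$, with $\sum_l\alpha_l<\infty$, it gives survival at small
recovery rates if $\sum_lQ_1^{-l}\ln\alpha_l>-\infty$ for some $Q_1\in(1,Q)$. The condition
holds for $Q=p^N$ and $\alpha_l=cp^{-\sigma l}$.

\emph{From $W$ to $S$.} Spikes decay at total rate $|n_t|=dW_t/dt$. By a random time change,
$S=\Pi(W)$ for a Poisson process $\Pi$ of unit rate. Hence $\EE_nS=\EE_nW$, and $S=\infty$ if and
only if $W=\infty$. For fixed $\epsilon>0$, Poisson tail bounds place $\PP(S\ge k)$ between
$\PP(W>(1+\epsilon)k)$ and $\PP(W>(1-\epsilon)k)$, up to errors exponentially small in $k$.

\emph{Differentiation.} Let primes refer to a second set of firing rates, so that
$(L'-h|n|)\Psi'=0$. Apply Dynkin's formula to $e^{-hW_t}\Psi'(n_t)$ under the unprimed dynamics.
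This quantity tends to $e^{-hW}$, because either the process dies out or $W=\infty$. Therefore
\[
\phi'-\phi=\Big\langle\sum_i(f_i'-f_i)\,d_i'\Big\rangle,
\]
and likewise for any initial state. When $\lambda$ or $r$ changes by $\epsilon$, we have
$\sum_i|f_i'-f_i|\le C\epsilon|n|$, while $\langle|n|\rangle\le1/h$. So each $\Psi(n)$ is
Lipschitz in these parameters, and dominated convergence gives Eq.~\eqref{eq:russo}. The
derivative $\partial_h\phi$ is jointly continuous, since $\phi$ is jointly continuous and is
concave and smooth in $h$. This justifies the chain rule in Lemma~\ref{lem:char}.

\emph{Finite networks.} Let the kernel have finite support. On $\HH$ the process stays in a large
enough module. On $\mathbb Z^N$, regard $\Psi(n)$ as the probability that an alarm with rate
$h|n_t|$ never rings. Each event is the alarm with probability at least $h/(1+b+h)$. The chance
of reaching a large distance before the alarm is therefore small, and $\Psi(n)$ is the limit of
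its values on large tori. Equation~\eqref{eq:selfav} passes to this limit.

\end{document}
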